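\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open}
\newtheorem{example}{Example}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\REV}{\mathcal{REV}}
\newcommand{\OPT}{\mathcal{OPT}}
\newcommand{\AON}{\textsc{All-or-Nothing}}

\title{Walrasian Dynamics from Arbitrary Bids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\^anzei and Filos-Ratsikas proved that in a multi-unit market with budgets, best responses to an envy-free pricing mechanism converge if the buyers begin by reporting the truth. They conjectured that for the \AON{} mechanism the starting point does not matter, and verified this for two buyers.

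We prove the conjecture for any number $n$ of buyers, and extend it to all truthful price-monotone mechanisms and to arbitrary improving moves. If there are $K$ positive bid levels up to the largest budget, the dynamic stops within $2^{n+1}(K+1)$ steps. The base of the exponent is optimal: for $K\ge n^4$, \AON{} can take $2^{(1-o(1))n}K$ steps. We also raise the revenue guarantee for the dynamic started at the truth to one that is optimal in competitive markets, and we double the guarantee for the equilibria of \AON{} while allowing buyers to overbid up to their budgets.
\end{abstract}

\section{Introduction}

Charging everyone the same price and letting each buyer take what it wants is among the simplest ways to sell a stock of identical goods. When the goods are indivisible and the buyers have budgets, there may be no price at which the stock sells out exactly. The seller can still choose a price at which every buyer is given a favorite bundle, and keep what is left. Such an outcome is called a (Walrasian) envy-free pricing \cite{GHK05}.

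To choose the price the seller collects bids, and if the bids are public the buyers will revise them in reaction to one another. Br\^anzei and Filos-Ratsikas \cite{BF19} showed that this process reaches a pure Nash equilibrium under every envy-free mechanism, provided that the first bids are truthful. From other bids it can cycle. Since the seller cannot tell whether the first bids are truthful, it is desirable to have mechanisms that settle from every starting point. The candidate proposed in \cite{BF19} is \AON{} \cite{BFMZ17}, which charges the lowest envy-free price. Its convergence was proved there for two buyers and conjectured in general.

\subsection{Our Results}

There are $n$ buyers with known budgets, the largest of which is $B^*$. Bids are multiples of $\epsilon$, and we write $K=B^*/\epsilon$. A mechanism is \emph{price-monotone} if lowering bids never increases its price. Our first theorem allows any order of moves and any choice of improving bids.

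\begin{theorem}[Convergence]\label{thm:conv}
Let $\mathrm A$ be a truthful price-monotone mechanism. From any profile, every sequence of improving moves has at most $2^{n+1}(K+1)$ steps. In particular, the best response dynamic of \AON{} reaches a pure Nash equilibrium from any profile, for any number of buyers.
\end{theorem}

The second sentence is the conjecture of \cite{BF19}. If either hypothesis on $\mathrm A$ is removed, best responses can cycle (Theorem~\ref{thm:cycles}). The bound is exponential in $n$, and we show that this is the true behavior of \AON, even when the budgets are polynomially bounded.

\begin{theorem}[Lower bound on convergence time]\label{thm:lower}
Let $n$ be sufficiently large, and let $b$ and $K$ be integers with $2\le b\le\sqrt n$ and $K\ge 320\cdot 4^b n^3$. There is a market with $n$ buyers and budgets at most $K\epsilon$ in which \AON{} has a best response path of length $2^{\,n-O(n/b)}K$.
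\end{theorem}

Taking $b=\floor{\frac14\log_2 n}$ shows that the worst-case convergence time is $2^{(1\pm o(1))n}K$ for all $K\ge n^4$. On finer grids, $b=\floor{\sqrt n}$ gives the lower bound $2^{n-O(\sqrt n)}K$.

We then turn to revenue. Let $\OPT$ be the best revenue of an envy-free pricing for the true values. The \emph{budget share} $\alpha=B^*/\OPT$ is small when the market is competitive.

\begin{theorem}[Revenue of the dynamic from truth-telling]\label{thm:rev}
Let $\mathrm A$ be any mechanism that is a $\beta$-approximation for revenue. Every equilibrium reached by best responses from truth-telling has revenue at least
\[
\min\Big\{\beta,\ \frac{1-\alpha}{2}\Big\}\cdot\OPT .
\]
For every $\beta$, the limit $\min\{\beta,1/2\}$ as $\alpha\to0$ is best possible.
\end{theorem}

The factor in \cite{BF19} is $(\beta-\alpha)/2$. Ours is larger for every $\beta<1$, and it shows that a mechanism with $\beta\le(1-\alpha)/2$ keeps its full guarantee under the dynamic.

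\begin{theorem}[Revenue in the equilibria of \AON]\label{thm:eq}
Let the price step be $\epsilon/r$ for an integer $r\ge2$. Consider a pure Nash equilibrium of \AON{} in which no buyer bids more than both its value and its budget. Its revenue is at least $(1/2-\alpha)\cdot\OPT$.
\end{theorem}

For $\alpha\le1/2$ the factor in \cite{BF19} is $1/4-\alpha/2$, and it applies only when no buyer bids more than its value. Our factor is tight for the grid $r=2$ on which the mechanism was introduced \cite{BFMZ17}. The condition on the bids holds automatically if the seller, who knows the budgets, refuses bids above them.

\subsection{Related work}

The closest work is \cite{BF19}, from which we take the model and the questions. To our knowledge its conjecture has remained open. The proof of Theorem~\ref{thm:rev} reuses its invariant for the dynamic from truth-telling. The \AON{} mechanism and its truthfulness are due to Br\^anzei, Filos-Ratsikas, Miltersen and Zeng \cite{BFMZ17}, as is the use of inequality~\eqref{eq:round} below to compare revenues at different prices.

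Best responses in auctions are studied by Nisan, Schapira, Valiant and Zohar \cite{NSVZ11}, and in matching markets by Chen and Deng \cite{CD11}. Their convergence results prescribe which best response a buyer selects. Theorem~\ref{thm:conv} makes no such prescription and gives the finite improvement property of Monderer and Shapley \cite{MS96}. Milchtaich \cite{Mil96} proved this property for congestion games with player-specific payoffs and two strategies, and our argument is close in spirit. Our buyers also choose between being in and being out, but the particular bid they use changes the prices that others face.

Exponentially long best response paths are known in load balancing \cite{EKM03} and in combinatorial auctions with item bidding \cite{DK17}. Simulating a counter, as we do, is a standard way to obtain long paths. Recent work on bidders with budgets concerns other objectives or other dynamics, such as liquid welfare in uniform price auctions \cite{KST26} and pacing in second-price markets \cite{AK26}.

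\section{Model and Preliminaries}

A seller has $m$ identical units. Buyer $i\in\{1,\dots,n\}$ has a private value $v_i$ per unit and a known budget $B_i>0$. Values, budgets and bids are non-negative multiples of $\epsilon$. Prices are positive multiples of $\delta$, where $\epsilon/\delta$ is an integer. At price $p$ buyer $i$ can obtain at most
\[
d_i(p)=\min\{\floor{B_i/p},\,m\}
\]
units, and its utility for $x\le d_i(p)$ units is $x(v_i-p)$. We call a buyer \emph{served} if it receives at least one unit. For $B\ge p>0$ we have $B<p(\floor{B/p}+1)\le 2p\floor{B/p}$, that is,
\begin{equation}\label{eq:round}
p\floor{B/p}>B/2 .
\end{equation}

\noindent\textbf{Envy-free pricing:} Given bids $\vec s$, buyer $i$ is \emph{hungry} at $p$ if $s_i>p$ and \emph{semi-hungry} if $s_i=p$. A pair $(\vec x,p)$ with $\sum_i x_i\le m$ is an \emph{envy-free pricing} for $\vec s$ if $x_i=d_i(p)$ for hungry buyers, $0\le x_i\le d_i(p)$ for semi-hungry buyers, and $x_i=0$ for the rest. Such an allocation exists exactly when
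\[
\sum_{j:\,s_j>p}d_j(p)\le m ,
\]
and then $p$ is an \emph{envy-free price}. The left side is non-increasing in $p$. The revenue of $(\vec x,p)$ is $\REV=p\sum_i x_i$. We write $\OPT(\vec s)$ for the largest revenue of an envy-free pricing for $\vec s$, and assume that $\OPT=\OPT(\vec v)$ is positive.

\medskip
\noindent\textbf{Mechanisms:} A mechanism maps each profile $\vec s$ to an envy-free pricing for $\vec s$. It is \emph{truthful} if bidding one's value is optimal whatever the value and the other bids are. It is \emph{price-monotone} if its price is non-decreasing in each bid. It is a \emph{$\beta$-approximation} if its revenue is at least $\beta\cdot\OPT(\vec s)$ on every input $\vec s$.

\medskip
\noindent\textbf{Dynamics:} An \emph{improving move} is a change of one buyer's bid that strictly increases that buyer's utility. In the \emph{best response dynamic} each step is an improving move to a bid of maximum utility. A profile with no improving move is a \emph{pure Nash equilibrium}.

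\section{Dynamics}

This section treats general mechanisms. The constructions omitted from it are in Appendix~\ref{app}. We first show that in a truthful price-monotone mechanism there are only two kinds of improving moves.

\begin{lemma}\label{lem:moves}
Let $\mathrm A$ be truthful and price-monotone. Suppose that an improving move changes the bid of buyer $i$ from $s$ to $s'$ and the price from $p$ to $p'$. Then it is one of the following:
\begin{itemize}
\item a \emph{raise}: $s<s'$ and $s<v_i$, with $s\le p\le p'\le\min\{s',B_i\}$ and $p'<v_i$;
\item a \emph{cut}: $s>s'$ and $s>v_i$, with $s'\le p'\le p\le\min\{s,B_i\}$ and $p>v_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i$ receive $x$ units before the move and $x'$ after it, so that $x'(v_i-p')>x(v_i-p)$. Truthfulness for buyers with values $s$ and $s'$ gives
\[
x(s-p)\ge x'(s-p'),\qquad x'(s'-p')\ge x(s'-p).
\]
Adding the first of these to the strict inequality gives $(x'-x)(v_i-s)>0$. Adding the two of them gives the usual monotonicity condition $(x'-x)(s'-s)\ge0$ \cite{Mye81}. Hence $s'-s$, $v_i-s$ and $x'-x$ are non-zero and have the same sign.

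\medskip
\noindent\emph{Case 1: the sign is positive.} Price-monotonicity gives $p\le p'$, and $x'>0$ gives $p'\le\min\{s',B_i\}$. If $s>p$, then $x=d_i(p)\ge d_i(p')\ge x'$, a contradiction. So $s\le p$. The old utility is non-negative, because $x>0$ implies $p\le s<v_i$. The new utility is therefore positive, and $p'<v_i$.

\medskip
\noindent\emph{Case 2: the sign is negative.} Now $p'\le p$, and $x>0$ gives $p\le\min\{s,B_i\}$. If $s'>p'$, then $x'=d_i(p')\ge d_i(p)\ge x$, a contradiction. So $s'\le p'$.

Suppose that $p\le v_i$. Then $p<s$, so $x=d_i(p)$ and the old utility is non-negative. The bid $v_i$ is at least as good as $s'$, and hence strictly better than $s$. It thus yields positive utility, which means $d_i(q)$ units at some price $q<v_i$. We have $q\le p$ by price-monotonicity, and $q\ne p$ since the utilities differ. But then a buyer with value $s$ would gain by bidding $v_i$, as $d_i(q)(s-q)>d_i(p)(s-p)$. This contradicts truthfulness, so $p>v_i$.
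\end{proof}

A buyer who has raised will cut only after the price has climbed past its value, and only a buyer with a higher value can bring this about. Counting these events gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Fix a finite sequence of improving moves, and number the buyers so that $v_1\ge\dots\ge v_n$. List the moves of each buyer in order, and split the list into maximal \emph{runs} consisting only of raises or only of cuts. By Lemma~\ref{lem:moves}, the raises in a run start at distinct bids in $[0,B^*]$, and the cuts in a run end at distinct bids in $[0,B^*]$. So each run has at most $K+1$ moves.

A \emph{reversal} of buyer $j$ is a raise by $j$ such that the next move of $j$ is a cut. If $j$ has $R_j$ reversals, then it has at most $R_j+1$ runs of raises and at most $R_j+1$ runs of cuts.

Consider a reversal of $j$. The price is below $v_j$ just after the raise and above $v_j$ just before the cut. Some step in between therefore changes the price from $p\le v_j$ to $p'>v_j$. This step is a raise by some buyer $i$, from $s$ to $s'$ say, and Lemma~\ref{lem:moves} gives
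\[
v_i>p'>v_j \qquad\text{and}\qquad s\le p\le v_j<p'\le s'.
\]
Thus $i<j$, and the bid of $i$ passes from at most $v_j$ to above $v_j$. That happens at most once in each run of raises of $i$. Different reversals of $j$ give different steps, since they use disjoint time intervals. It follows that
\[
R_j\le\sum_{i<j}(R_i+1),
\]
and by induction $R_j+1\le2^{j-1}$. There are fewer than $2^{n+1}$ runs in total, which gives the bound. Lemma~\ref{lem:threshold} below shows that \AON{} satisfies the hypotheses.
\end{proof}

Long paths require buyers to move to bids above their values.

\begin{corollary}\label{cor:fast}
Let $\mathrm A$ be truthful and price-monotone. If no move ends at a bid above the mover's value, then every sequence of improving moves, from any profile, has at most $n(K+2)$ steps.
\end{corollary}

\begin{proof}
A cut starts above the mover's value, so only a buyer's first move can be a cut. Its remaining moves lie in one run of raises.
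\end{proof}

Neither hypothesis of Theorem~\ref{thm:conv} suffices on its own.

\begin{theorem}[Best response cycles]\label{thm:cycles}
There is a truthful mechanism with a best response cycle, and there is a price-monotone mechanism with a best response cycle.
\end{theorem}

\subsection{Revenue}

We now let $\mathrm A$ be arbitrary and start the dynamic at $\vec v$. The following invariant is from \cite{BF19}, and we include its short proof.

\begin{lemma}\label{lem:invariant}
In the best response dynamic from truth-telling, every step strictly lowers the price. After each step, if $p$ is the price and $\ell$ is the last deviator, then $\ell$ is served and $s_\ell\ge p$. Every buyer who has moved has $v_i>p$, and every such buyer other than $\ell$ has $s_i>p$.
\end{lemma}

\begin{proof}
We use induction on the steps. The last deviator, if there is one, is already playing a best response, so the next mover is some other buyer $i$. Either $s_i=v_i$, or both $s_i$ and $v_i$ exceed $p$. In both cases $i$ holds a bundle that is optimal at $p$ for its true value. To improve, it must obtain positive utility at a price $p'<p$. Then it is served, its new bid is at least $p'$, and $v_i>p'$. All earlier movers other than $i$ have bids and values at least $p>p'$.
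\end{proof}

The new observation is that the mechanism's guarantee can be applied to the final bids.

\begin{proof}[Proof of the bound in Theorem~\ref{thm:rev}]
If nobody moves, the revenue is at least $\beta\cdot\OPT$. Otherwise let $\vec s$ be the final profile, $p$ its price and $\ell$ the last deviator. Let $(\vec x^*,p^*)$ attain $\OPT$.

\medskip
\noindent\emph{Case 1: $p^*\le p$.} A buyer $i$ who has moved has $v_i>p^*$, so $x_i^*=d_i(p^*)$. It also has $s_i\ge p^*$, so this bundle is permitted under the bid $s_i$. The other buyers bid their values. Hence $(\vec x^*,p^*)$ is an envy-free pricing for $\vec s$, and $\REV\ge\beta\cdot\OPT(\vec s)\ge\beta\cdot\OPT$.

\medskip
\noindent\emph{Case 2: $p^*>p$.} Let $j\ne\ell$ have $x_j^*>0$. Then $v_j$ and $B_j$ exceed $p$, and $j$ is hungry at $p$ whether or not it has moved. It receives fewer than $m$ units because $\ell$ is served, so it receives $\floor{B_j/p}$ units. By \eqref{eq:round} it pays more than $B_j/2\ge p^*x_j^*/2$. Summing over $j$ gives $\REV\ge(\OPT-B_\ell)/2\ge\frac{1-\alpha}{2}\OPT$.
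\end{proof}

The next theorem gives the optimality claim in Theorem~\ref{thm:rev}. Note that a revenue maximizing mechanism is a $\beta$-approximation for every $\beta$.

\begin{theorem}[Necessary revenue loss]\label{thm:revtight}
For each $n\ge2$ there is a market with $\alpha=1/n$ such that:
\begin{itemize}
\item under every revenue maximizing mechanism, the dynamic from truth-telling ends with revenue at most $\frac{1+\alpha}{2}\OPT$;
\item for each $\beta\le1-\alpha$ there is a $\beta$-approximation under which it ends with revenue at most $(\beta+\alpha)\OPT$.
\end{itemize}
\end{theorem}

\section{The \AON{} mechanism}

\begin{definition}[\AON{} \cite{BFMZ17}]
The price $p$ is the lowest envy-free price. Each hungry buyer $i$ receives $d_i(p)$ units. The semi-hungry buyers are then considered in index order, and buyer $i$ receives $\floor{B_i/p}$ units if that many remain and nothing otherwise.
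\end{definition}

Given the other bids, the \emph{threshold} of buyer $i$ is
\[
q_i=\min\Big\{t:\ d_i(t)+\sum_{j\ne i:\,s_j>t}d_j(t)\le m\Big\},
\]
where $t$ ranges over prices. In effect, the mechanism offers $i$ the choice between $d_i(q_i)$ units at price $q_i$ and nothing.

\begin{lemma}\label{lem:threshold}
If $s_i>q_i$, or if $i$ is served, then the price is $q_i$ and $x_i=d_i(q_i)$. If $s_i<q_i$, then $x_i=0$. The mechanism is truthful and price-monotone.
\end{lemma}

\begin{proof}
A price $t<s_i$ is envy-free if and only if $t\ge q_i$. This proves the claim for $s_i>q_i$. If $i$ is served at price $p$, then its $d_i(p)$ units fit together with those of the other hungry buyers, so $q_i\le p\le s_i$. Here $q_i<p$ is ruled out by the first case, so $p=q_i$. In particular a served buyer has $s_i\ge q_i$.

Since $q_i$ does not depend on $s_i$, bidding $v_i$ is optimal. Lowering a bid can only enlarge the set of envy-free prices, which gives price-monotonicity.
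\end{proof}

\subsection{Convergence Time}

We prove Theorem~\ref{thm:lower} by making almost all of the buyers act as the bits of a counter. A buyer enters, pushes the price above the values of some lower buyers, and so causes them to leave. The lower buyers then enter again recursively. In a full binary counter the demands would double from bit to bit. We keep them small by cutting the counter into blocks of length $b$, at the cost of a constant factor per block. Between counter steps, a few further buyers restore the balance of supply and demand, and two of them undercut each other many times.

\medskip
\noindent\textbf{The market.} Scale money so that $\epsilon=1$. Set
\[
h=b+\lceil\log_2n\rceil,\qquad W=2^h,\qquad g=\floor{(n-2h-6)/b},\qquad k=gb,
\]
and let $L$ be a positive even integer to be chosen later. Each buyer has a \emph{weight}, which will be its demand at all the relevant prices.

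The \emph{counter buyers} $1,\dots,k$ form $g$ consecutive blocks of size $b$. Each has a weight $w_j$ and a \emph{reset set} $\rho(j)$.
\begin{itemize}
\item If $j$ is the first buyer of a block other than the first block, then $w_j=2$ and $\rho(j)=\{j-1\}$. We call $j$ a \emph{link}.
\item Otherwise $\rho(j)$ consists of the earlier buyers in the block of $j$, and $w_j=1+\sum_{i\in\rho(j)}w_i$.
\end{itemize}
The weights are $1,2,4,\dots$ in the first block and $2,3,6,\dots$ in the others. All are below $2^b$, so their sum $M$ satisfies $M+1<W$.

There are also two \emph{registers}, each made of $h$ buyers with weights $1,2,\dots,2^{h-1}$, and six buyers $G,Q,P,D,Y,Y'$. Any further buyers have budget $1$ and always bid $0$. The supply is $m=M+5W+2$.

Let $\Delta=L+2k+8$ and $t_0=4W\Delta$, and define the levels
\begin{gather*}
(v_D,\,y',\,v_P,\,y,\,v_C)=(t_0+1,\,t_0+2,\,t_0+3,\,t_0+4,\,t_0+5),\\
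c_j=v_C+L+1+2j\quad(0\le j\le k),\qquad v_G=c_0+1,\qquad T=c_k+2=t_0+\Delta .
\end{gather*}
The table lists the buyers. Buyers $Y$ and $Y'$ never move. Every other buyer is \emph{active} when its bid is not $0$.

\begin{center}
\begin{tabular}{llll}
\toprule
Buyer & Weight & Value & Non-zero bids used\\
\midrule
counter buyer $j$ & $w_j$ & $v_j=c_j+1$ & $T$\\
$G$ & $3W+1$ & $v_G$ & $T$\\
register buyer & a power of $2$ & $v_C$ & $c_1,\dots,c_k$\\
$Q$ & $2W$ & $v_C$ & $T$ and the integers in $(v_C,c_0)$\\
$Y$ & $W$ & $y$ & $y$\\
$P$ & $2W$ & $v_P$ & the integers in $(v_C,c_0]$\\
$Y'$ & $1$ & $y'$ & $y'$\\
$D$ & $1$ & $v_D$ & $T$\\
\bottomrule
\end{tabular}
\end{center}

A buyer of weight $w$ has budget $wT$. For $t\in[t_0,T]$ we have $w\le wT/t\le w+w\Delta/t_0<w+1$, and also $w\le m$. So its demand at every such price is exactly $w$. The largest budget is $(3W+1)(4W+1)\Delta\le20W^2\Delta$.

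For $t\in[t_0,T]$, define the \emph{excess}
\[
E(t)=(\text{total weight of the buyers bidding more than }t)-m .
\]
A price $t$ in this range is envy-free if and only if $E(t)\le0$. Only $Y$ and $Y'$ bid in $(v_D,v_C]$, so at all times
\begin{equation}\label{eq:offset}
E(v_P)=E(v_C)+W,\qquad E(v_D)=E(v_C)+W+1 .
\end{equation}

Each move on our path follows one of two rules, where $w_i$ denotes the weight of the mover.
\begin{description}
\item[(R)] If $i$ bids $0$ and $E(v_i)+w_i\le0$, then $i$ may raise to any bid above $v_i$.
\item[(C)] If $E(t)>0\ge E(t')$ for some prices $t,t'$ with $v_i\le t<t'<s_i$, then $i$ may cut to any bid that is at most $t$.
\end{description}
Both rules give improving best responses, by Lemma~\ref{lem:threshold}. In (R), no buyer in the table bids exactly the value of a mover, so $E(v_i-\delta)=E(v_i)$ and $q_i\le v_i-\delta$. The new bid secures the offer at a profit. In (C), the price lies in $(t,t']$, so $i$ is served at a loss and $q_i>t$. The new bid declines the offer.

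\medskip
\noindent\textbf{The path.} A profile is \emph{at rest} if $G,Q,D$ bid $T$ and $P$ bids $0$. Let $X$ be the total weight of the active register buyers, and $Z$ the total weight of the inactive counter buyers. At rest,
\[
E(v_C)=E(v_G)=X-Z .
\]
A profile at rest is \emph{$j$-ready} if $X=Z$ and all active register buyers belong to the first register and bid $c_j$.

\begin{lemma}\label{lem:restore}
From a profile at rest with $X=Z+1$, and for any $j\in\{1,\dots,k\}$, there is a best response path of at least $L$ steps to a $j$-ready profile. No counter buyer moves on it.
\end{lemma}

\begin{proof}
In this proof $X$ keeps its initial value, so $1\le X\le M+1<W$. Initially $E(v_C)=E(v_G)=1$ and $E(T-1)=1-X\le0$. We use \eqref{eq:offset} throughout.
\begin{enumerate}
\item $G$ cuts to $0$, by (C) with $(t,t')=(v_G,T-1)$. Now $E(v_C)=E(v_G)=-3W$.
\item $P$ raises to $c_0$, since $E(v_P)+2W=0$. Now $E(v_C)=-W$ and $E(v_G)=-3W$.
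\item $D$ cuts to $0$, by (C) with $(v_D,v_G)$, since $E(v_D)=1$. Now $E(v_G)=-3W-1$.
\item $G$ raises to $T$. Now $E(v_G)=0$ and $E(v_C)=2W$.
\item The active register buyers cut to $0$ one at a time, by (C) with $(v_C,v_G)$. Afterwards $E(v_G)=-X$ and $E(v_C)=2W-X>0$.
\item As long as only $P$ and $Q$ move, the excess at $t\in[v_C,v_G]$ is $2W-X>0$ if both bid more than $t$, and $-X<0$ if exactly one does. If the lower of their bids is $u>v_C$, then the other buyer may cut to $u-1$, by (C) with $(u-1,u)$. So $Q$ cuts to $c_0-1$, then $P$ cuts to $c_0-2$, and so on. After $L$ moves $P$ bids $v_C+1$ and $Q$ bids $v_C+2$. Then $Q$ cuts to $0$, by (C) with $(v_C,v_C+1)$. Now $E(v_C)=-X$.
\item $P$ cuts to $0$, by (C) with $(v_P,v_C)$, since $E(v_P)=W-X>0$. Now $E(v_C)=-X-2W$.
\item $D$ raises to $T$, since $E(v_D)+1=2-X-W\le0$.
\item $Q$ raises to $T$, since $E(v_C)+2W=1-X\le0$. Now $E(v_C)=1-X$.
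\item Choose buyers of the first register with total weight $X-1=Z$. They raise to $c_j$ one at a time. Rule (R) applies because $E(v_C)\le0$ after each of these moves.
\end{enumerate}
The final profile is $j$-ready.
\end{proof}

\begin{lemma}\label{lem:count}
Consider a $j$-ready profile in which $j$ is inactive and $1,\dots,j-1$ are active. There is a best response path to a profile at rest with $X=Z+1$, whose net effect on the counter buyers is to activate $j$ and deactivate $\rho(j)$.
\end{lemma}

\begin{proof}
The active register buyers bid $c_j<v_j$, so $E(v_j)=-X=-Z\le-w_j$. Thus $j$ may raise to $T$. After this move $E(c_j)=w_j-X\le0$, and $E(t)=w_j$ for all $t\in[v_C,c_j)$. This interval contains $v_G$ and $v_1,\dots,v_{j-1}$. So an active buyer $i<j$ may cut to $0$, by (C) with $(v_i,c_j)$, whenever the excess on the interval is positive.

\medskip
\noindent\emph{Case 1: $j$ is not a link.} The buyers in $\rho(j)$ have total weight $w_j-1$. They cut to $0$ one at a time, which leaves $E(v_G)=1$.

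\medskip
\noindent\emph{Case 2: $j$ is a link.} Then $w_j=2$, $j-1>1$ and $w_{j-1}\ge2$. Buyer $1$, of weight $1$, cuts to $0$. The excess is still positive, so $j-1$ cuts to $0$ as well, and the excess on the interval becomes $1-w_{j-1}$. Buyers of the second register with total weight $w_{j-1}-1$ now raise to $c_1$, which brings $E(v_C)$ and $E(v_G)$ to $0$. Since $c_1<v_1$, we still have $E(v_1)=1-w_{j-1}\le-1$. So buyer $1$ raises back to $T$, and $E(v_G)=1$.

\medskip
In both cases the profile is at rest and $X-Z=E(v_G)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Start at a $k$-ready profile in which $k$ is the only inactive counter buyer. Define a procedure $\mathrm{Run}(j)$, to be called when $j$ is inactive and all lower counter buyers are active. It applies Lemma~\ref{lem:count} to $j$, and then calls $\mathrm{Run}(i)$ for each $i\in\rho(j)$ in increasing order. After every application of Lemma~\ref{lem:count} we apply Lemma~\ref{lem:restore}, to make the profile ready for the next call (after the last one, for any index). By induction, $\mathrm{Run}(j)$ ends with $1,\dots,j$ active and does not affect higher counter buyers, so every call meets its precondition.

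Let $N_j$ be the number of applications of Lemma~\ref{lem:restore} in $\mathrm{Run}(j)$. Then
\[
N_j=1+\sum_{i\in\rho(j)}N_i .
\]
If this number is $F$ for the first buyer of a block, then it is at least $2^{a-2}F$ for the $a$-th buyer of the block, where $2\le a\le b$. It does not decrease from the last buyer of a block to the following link. Hence $N_k\ge2^{(b-2)g}$, and the path $\mathrm{Run}(k)$ has at least $2^{(b-2)g}L$ steps.

Take $L$ to be the largest even integer with $20W^2(L+2k+8)\le K$, so that all budgets are at most $K$. Since $W<2^{b+1}n$, the assumption on $K$ gives $K/(40W^2)\ge2n\ge2k+10$. Therefore $L\ge K/(40W^2)$. Moreover $(b-2)g\ge n-2h-6-b-2n/b$. The length of the path is thus at least
\[
2^{\,n-2n/b-4h-b-12}\,K .
\]
For $b\le\sqrt n$, both $b$ and $h$ are $O(n/b)$.
\end{proof}

\subsection{Equilibrium Set}

We now bound the revenue at the profiles where the dynamic can stop. Overbidding can keep valuable buyers out of the market, but only when the units already sold bring in a good part of the optimum.

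\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Scale money so that $\delta=1$. Prices are then positive integers, and values and budgets are multiples of $r\ge2$. Let $\vec s$ be an equilibrium with $s_i\le\max\{v_i,B_i\}$ for all $i$, and let $p$ be its price. We must show that $\REV\ge\OPT/2-B^*$.

Let $(\vec x^*,p^*)$ attain $\OPT$, and let $N^*=\{i:x_i^*>0\}$. Then $\OPT\le mp^*$, and $v_i,B_i\ge p^*$ for $i\in N^*$. If $q_i\le p^*$ and $q_i<v_i$ for some $i\in N^*$, then bidding $v_i$ gives $i$ positive utility. Consequently,
\begin{equation}\label{eq:blocked}
\text{if $i\in N^*$ is not served, then $q_i\ge p^*$, and $q_i>p^*$ when $v_i>p^*$.}
\end{equation}

\noindent\emph{Case 1: $p<p^*$ and all of $N^*$ is served.} If $|N^*|=1$, then $\OPT\le B^*$ and there is nothing to prove. Otherwise each $i\in N^*$ receives fewer than $m$ units, and hence exactly $\floor{B_i/p}$ units. By \eqref{eq:round}, $\REV\ge\sum_{i\in N^*}B_i/2\ge\OPT/2$.

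\medskip
\noindent\emph{Case 2: $p<p^*$ and some $i\in N^*$ is not served.} Put $t=p^*-1\ge p$ and $J=\{j\ne i:s_j>t\}$. All buyers in $J$ are hungry at $p$. By \eqref{eq:blocked} we have $q_i>t$, so
\begin{equation}\label{eq:over}
\sum_{j\in J}d_j(t)>m-d_i(t)\ge m-B^*/t .
\end{equation}
Suppose that no buyer in $J$ receives all $m$ units. By \eqref{eq:round} and integrality, $2p\floor{t/p}\ge t+1=p^*$. Since $B_j\ge d_j(t)\,t$, each $j\in J$ pays
\[
p\floor{B_j/p}\ge d_j(t)\,p\floor{t/p}\ge d_j(t)\,p^*/2 .
\]
Summing, and using \eqref{eq:over} and $p^*\le2t$, we get $\REV\ge mp^*/2-B^*\ge\OPT/2-B^*$.

Suppose instead that some $j\in J$ receives all $m$ units. The other buyers in $J$ cannot afford a unit at $p$, nor at $t$. Then \eqref{eq:over} gives $m<2B^*/t$, and so
\[
\OPT/2-B^*\le m(t+1)/2-mt/2=m/2\le mp=\REV .
\]

\noindent\emph{Case 3: $p\ge p^*$.} If a semi-hungry buyer $j$ with $B_j\ge p$ is not served, then fewer than $B_j/p$ units remain unsold, and $\REV\ge mp-B^*\ge\OPT-B^*$. So we may assume that every buyer $j$ in $J=\{j:s_j\ge p\}$ receives $d_j(p)$ units.

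Every $j\in J$ has $v_j\ge p$. Indeed, if $B_j\ge p$ then $j$ is served, and its utility is non-negative because it could bid $0$. If $B_j<p$, the condition on the bids gives $v_j\ge s_j\ge p$. When $p>1$, the minimality of $p$ gives
\begin{equation}\label{eq:min}
\sum_{j\in J}d_j(p-1)>m ,
\end{equation}
so no price below $p$ is envy-free for $\vec v$. It follows that $p=p^*$, which is also clear when $p=1$.

If all of $N^*$ is served, then $\REV\ge\OPT$. Otherwise let $i\in N^*$ be a buyer who is not served. If $v_i>p$, then $q_i>p$ by \eqref{eq:blocked}. The hungry buyers then take more than $m-d_i(p)$ units, and again $\REV\ge mp-B^*$.

Finally let $v_i=p$. Then $p$ is a multiple of $r$, so $p\ge2$. For any $j$ put $a=\floor{B_j/p}$. As $B_j$ is also a multiple of $r$, we have $B_j\le(a+1)p-2$. If $a=0$, this gives $d_j(p-1)=0$. If $a\ge1$, it gives $B_j\le2a(p-1)$, because $(a-1)(p-2)\ge0$. In both cases $d_j(p-1)\le2d_j(p)$. By \eqref{eq:min} more than $m/2$ units are sold, so $\REV\ge\OPT/2$.
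\end{proof}

Theorems~\ref{thm:conv} and~\ref{thm:eq} combine as follows.

\begin{corollary}
Let $\epsilon/\delta\ge2$, and suppose that each buyer $i$ uses only bids up to $\max\{v_i,B_i\}$. From any such profile, the best response dynamic of \AON{} converges to a pure Nash equilibrium with revenue at least $(1/2-\alpha)\OPT$.
\end{corollary}

\begin{proof}
The dynamic stops by Theorem~\ref{thm:conv}. The truthful bid is always allowed and always optimal, so the final profile is an equilibrium of the unrestricted game. Theorem~\ref{thm:eq} applies to it.
\end{proof}

\begin{example}[The factor $1/2-\alpha$ is tight]
Let $\epsilon=2$ and $\delta=1$, and let $2\le B\le m$ be even integers. All buyers have value $2$. There are $(m-B+2)/2$ buyers with budget $2$ who bid $2$, and $m$ buyers with budget $B$ who bid $0$. The price is $1$. The first group obtains its highest possible utility, and each buyer in the second group has threshold at least $2$, so this is an equilibrium. Here $\OPT=2m$ and $\REV=m-B+2=(1/2-\alpha+1/m)\OPT$, where $\alpha=B/(2m)$ can approach any number in $[0,1/2]$ as $m$ grows.
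\end{example}

\begin{example}[Both hypotheses are needed]
Take $m+1$ buyers with value and budget $\epsilon$, all bidding $2\epsilon$. The price and all thresholds are $\epsilon+\delta$, so this is an equilibrium with no revenue, although $\alpha=1/m$.

Next let $\delta=\epsilon$. Take $m+1$ truthful buyers with value $3\epsilon$ and budget $\epsilon$, and $m$ buyers with value and budget $2\epsilon$ who bid $0$. The price and all thresholds are $2\epsilon$. This is again an equilibrium with no revenue and $\alpha=1/m$.
\end{example}

\section{Discussion}

On fine grids our two bounds on the convergence time differ by a factor of $2^{O(\sqrt n)}$, which we have not closed. The long path uses overbidding, as Corollary~\ref{cor:fast} shows it must. It also makes some buyers wait for a long time although they have improving moves.

\begin{open}
If the buyers take turns in a fixed cyclic order, does the best response dynamic of \AON{} converge in time polynomial in $n$ and $K$?
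\end{open}

\begin{thebibliography}{BFRMZ17}

\bibitem[AK26]{AK26}
S.~Afiouni and C.~Kroer.
\newblock Convergence of pacing dynamics in second-price auction markets.
\newblock arXiv:2611.39388, 2026.

\bibitem[BFR19]{BF19}
S.~Br\^anzei and A.~Filos-Ratsikas.
\newblock Walrasian dynamics in multi-unit markets.
\newblock In \emph{AAAI}, pages 1812--1819, 2019. Full version: arXiv:1712.08910.

\bibitem[BFRMZ17]{BFMZ17}
S.~Br\^anzei, A.~Filos-Ratsikas, P.~B. Miltersen, and Y.~Zeng.
\newblock Walrasian pricing in multi-unit auctions.
\newblock In \emph{MFCS}, pages 80:1--80:14, 2017.

\bibitem[CD11]{CD11}
N.~Chen and X.~Deng.
\newblock On Nash dynamics of matching market equilibria.
\newblock arXiv:1103.4196, 2011.

\bibitem[DK17]{DK17}
P.~D\"utting and T.~Kesselheim.
\newblock Best-response dynamics in combinatorial auctions with item bidding.
\newblock In \emph{SODA}, pages 521--533, 2017.

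\bibitem[EKM03]{EKM03}
E.~Even-Dar, A.~Kesselman, and Y.~Mansour.
\newblock Convergence time to Nash equilibria.
\newblock In \emph{ICALP}, 2003.

\bibitem[GHK+05]{GHK05}
V.~Guruswami, J.~Hartline, A.~Karlin, D.~Kempe, C.~Kenyon, and F.~McSherry.
\newblock On profit-maximizing envy-free pricing.
\newblock In \emph{SODA}, pages 1164--1173, 2005.

\bibitem[KST26]{KST26}
T.~Kroll, G.~Sch\"afer, and A.~Tsikiridis.
\newblock Tight liquid welfare guarantees for auctions with budgets.
\newblock arXiv:2609.39532, 2026.

\bibitem[Mil96]{Mil96}
I.~Milchtaich.
\newblock Congestion games with player-specific payoff functions.
\newblock \emph{Games and Economic Behavior}, 13:111--124, 1996.

\bibitem[MS96]{MS96}
D.~Monderer and L.~S. Shapley.
\newblock Potential games.
\newblock \emph{Games and Economic Behavior}, 14:124--143, 1996.

\bibitem[Mye81]{Mye81}
R.~B. Myerson.
\newblock Optimal auction design.
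\newblock \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[NSVZ11]{NSVZ11}
N.~Nisan, M.~Schapira, G.~Valiant, and A.~Zohar.
\newblock Best-response auctions.
\newblock In \emph{EC}, pages 351--360, 2011.

\end{thebibliography}

\appendix
\section{Dynamics}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $\epsilon=\delta=1$. In both constructions $m=n$, all budgets are $10$, and all prices lie in $[6,10]$. Each buyer can thus afford exactly one unit, and every such price is envy-free. On other markets the mechanisms may agree with \AON.

\medskip
\noindent\emph{A truthful mechanism.} There are two buyers. The price is $\max\{s_1,6\}$ if $s_1\le8$. If $s_1>8$, the price is $8$ when $s_2>8$ and $10$ otherwise. Exactly the hungry buyers are served. Buyer $1$ then faces the posted price $8$ if $s_2>8$, and $10$ otherwise. Buyer $2$ faces the posted price $8$ if $s_1>8$, and $\max\{s_1,6\}$ otherwise. So the mechanism is truthful. With values $(9,7)$,
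\[
(0,0)\to(0,11)\to(11,11)\to(11,0)\to(0,0)
\]
is a best response cycle. In the first two steps the mover accepts an offer with utility $1$, and in the last two it declines an offer with utility $-1$.

\medskip
\noindent\emph{A price-monotone mechanism.} There are three buyers, each with value $8$. The price is $7$ if at least two bids exceed $6$, and $6$ otherwise. Hungry buyers are served. Semi-hungry buyers are not, with one exception: if buyer $j$ bids more than $6$ and both others bid $6$, then buyer $j+1$ (modulo $3$) is served. Consider
\[
(8,6,6)\to(8,6,8)\to(6,6,8)\to(6,8,8)\to(6,8,6)\to(8,8,6)\to(8,6,6).
\]
Each buyer who moves up is unserved at every bid below $8$, and obtains utility $1$ at every other bid. Each buyer who moves down increases its utility from $1$ to the maximum possible, which is $2$. So this is a best response cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:revtight}]
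Let $m=n$, and let every value and budget be $V=2n\epsilon$. Then $\OPT=nV$ and $\alpha=1/n$.

Let $\mathrm A$ maximize revenue. Its initial price is $V$, so by Lemma~\ref{lem:invariant} all bids are at least the current price $p\le V$ throughout the dynamic. We show that some buyer can improve whenever $p>V/2+\epsilon$. Every price $t\in(V/2,V]$ is envy-free, and its best revenue is $t\cdot|\{j:s_j\ge t\}|$. The current revenue is therefore $np$, and this is the maximum over all such $t$.

Let a highest bidder move to the largest multiple $z$ of $\epsilon$ that is below $p$, so that $z\ge p-\epsilon>V/2$. The price $z$ now yields $nz$, and we compare it with the other prices.
\begin{itemize}
\item A price $t\le V/2$ is not envy-free, since every buyer demands at least two units.
\item A price in $(V/2,z)$ yields less than $nz$, and a price above $V$ yields nothing.
\item A price $t\in(z,V]$ either yields nothing or has lost one buyer. In the latter case it yields at most $np-t<np-n\epsilon\le nz$.
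\end{itemize}
So $\mathrm A$ charges $z$ and serves everyone, and the mover gains. The dynamic must end with $p\le V/2+\epsilon$, and hence with revenue at most $n(V/2+\epsilon)=\frac{1+\alpha}{2}\OPT$.

For the second claim, let the mechanism charge $V$ at $\vec v$ and serve $\lceil\beta n\rceil$ buyers. At the profiles that differ from $\vec v$ in one bid, let it charge $V$ and serve everyone who bids at least $V$, which is at least $n-1\ge\beta n$ buyers. On all other inputs let it maximize revenue. No outcome in this market has revenue above $nV$, so the mechanism is a $\beta$-approximation. No deviation from $\vec v$ lowers the price, so the dynamic stops at once, with revenue $\lceil\beta n\rceil V\le(\beta+\alpha)\OPT$.
\end{proof}

\end{document}
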